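\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\Prfof}[1]{\medskip\noindent{\it Proof of Theorem~\ref{#1}.}\ }
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\ol}{\overline}
\newcommand{\td}{\widetilde}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
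\renewcommand{\P}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Invariant Subspace Lattices]{Invariant Subspace Lattices of Free Semigroupoid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kribs and Power proved that a countable directed graph $G$ is determined by the unitary equivalence class of its free semigroupoid algebra $\fL_G$. We show that $G$ is already determined by the invariant subspaces of $\fL_G$, regarded only as a partially ordered set. No hypothesis on the graph is needed. In contrast, we exhibit non-isomorphic graphs whose algebras are algebraically isomorphic. We also characterize the graphs for which every isomorphism of invariant subspace lattices is implemented by a bounded invertible linear or conjugate-linear operator. They include all transitive graphs other than cycles.
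\end{abstract}
\maketitle

\section{Introduction}

The free semigroupoid algebra $\fL_G$ of a countable directed graph $G$ is the weakly closed algebra generated by the creation operators and vertex projections on the Fock space of $G$. The main theorem of Kribs and Power \cite[Theorem 9.1]{KP} says that $\fL_G$ and $\fL_{G'}$ are unitarily equivalent only when $G$ and $G'$ are isomorphic. Solel \cite{Sol} obtained this conclusion from an isometric weak-$*$ bicontinuous isomorphism. Katsoulis and Kribs \cite{KK} obtained it from any weak-$*$ bicontinuous isomorphism, and from any algebraic isomorphism when the graphs are locally finite and have no sinks. Davidson, Dor-On and Li \cite[Section 9]{DDL} treated the algebras of other representations of transitive graphs. Each of these results starts from a map that preserves sums and products.

We ask instead what is remembered by the lattice $\Lat\fL_G$ of invariant subspaces. Since $\fL_G$ is reflexive, the theorem of Kribs and Power says that $G$ is determined by this lattice together with its position in Hilbert space. We shall see that the position is superfluous. The inclusion relation alone determines the graph, and it often determines the position as well, up to a similarity and complex conjugation.

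The model for such results is the theorem of Fillmore and Longstaff \cite{FL}, which goes back to Kakutani and Mackey \cite{KM}: an isomorphism between the lattices of all closed subspaces of two infinite-dimensional complex Hilbert spaces is implemented by a bounded invertible linear or conjugate-linear operator. Conway and Gillespie \cite{CG} studied the lattice isomorphism problem for a single isometry, and Mori \cite{Mori} studied it for projection lattices of von Neumann algebras. Like Mori, we combine an order-theoretic description of well-positioned pairs of subspaces with the coordinatization method of von Neumann \cite{vN}. Our lattices, however, have no orthocomplementation, and they often have no atoms.

\section{Main Results}

The classification theorem is Theorem~\ref{class}. For arbitrary countable graphs it states that
\[
\Lat\fL_G\cong\Lat\fL_{G'}\ \text{as ordered sets}\quad\Longleftrightarrow\quad G\cong G'.
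\]
The same is true of the ordered sets of weak-$*$ closed right ideals, so the theorem contains the weak-$*$ classification of \cite{KK} as well as the unitary classification of \cite{KP}. Example~\ref{counter} shows that the analogous statement for algebraic isomorphisms is false.

Theorem~\ref{spatial} describes the isomorphisms themselves. Suppose that $G$ has no isolated vertices. Then every lattice isomorphism is implemented by a bounded invertible linear or conjugate-linear operator if and only if four conditions hold: $G$ has infinitely many paths, every cycle has an exit, some finite set of vertices can be reached from every vertex, and deleting the sources leaves a connected graph.

The analytic work is in Section~\ref{S:free}, where we prove spatial implementation for the free semigroup algebras $\fL_n$, $2\le n\le\infty$, with any multiplicity. This is needed even for the classification, because a maximal invariant subspace need not have codimension one. In Section~\ref{S:vertices} we recover the vertices of a general graph from the complete congruences of its lattice. The edges are counted in Section~\ref{S:class}, and the implementing operators are assembled in Section~\ref{S:spatial}.

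\section{Modules and Invariant Subspaces}\label{S:prelim}

Graphs are countable, and may have loops and multiple edges. Paths are written from right to left, a path $w$ runs from $s(w)$ to $r(w)$, and vertices are paths of length zero. We write $a_{yx}$ for the number of edges from $x$ to $y$. A {\it source} is a vertex that receives no edges. A {\it cycle} is a simple closed path of positive length, and an {\it exit} is an edge that starts on the cycle but is not part of it.

The Fock space $\H_G$ has an orthonormal basis $\{\xi_w\}$ indexed by paths. Put $L_w\xi_v=\xi_{wv}$ and $R_w\xi_v=\xi_{vw}$, where undefined products give zero, and put $P_x=L_x$ and $Q_x=R_x$. The $L_w$ and the $R_w$ generate the weakly closed algebras $\fL_G$ and $\fR_G$. By \cite[Sections 4 and 7]{KP}, these algebras are reflexive, each is the commutant of the other, and $\fR_G$ is unitarily equivalent to $\fL_{G^t}$, where $G^t$ is the reversed graph.

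For $\M\in\Lat\fL_G$ put
\[
\M^+=\bigoplus_{e}L_e\M,\qquad W(\M)=\M\ominus\M^+,\qquad \mu_x(\M)=\dim P_xW(\M),
\]
the first sum being over the edges. The Beurling theorem \cite[Theorem 8.1]{KP} says that $\M=\bigoplus_wL_wW(\M)$. Its proof applies equally to ampliations of $\fL_G$ and of $\fR_G$. Call $\M$ an {\it $x$-cell} if $W(\M)$ is a line in $P_x\H_G$; these are the minimal cyclic subspaces of \cite{KP}. The restrictions of $\fL_G$ to any two $x$-cells are unitarily equivalent representations. Every $\M$ is an orthogonal sum of cells, $\mu_x(\M)$ of which are $x$-cells. The vector $\xi_w$ generates an $r(w)$-cell, which we denote by $\C_w$.

For the graph with one vertex and $n$ loops $z_1,z_2,\dots$, where $0\le n\le\infty$, we write $\F_n$, $\fL_n$, $\fR_n$, $L_i$ and $R_i$. Thus $\F_0=\bbC$ and $\F_1=H^2$. Vectors in $\F_n$ are formal series in the $z_i$, and each element of $\fL_n$ is left multiplication by a series. The ring of formal series has no zero divisors, so $\fL_n$ has no non-trivial idempotents.

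An {\it $n$-module} is a Hilbert space on which $\fL_n$ acts, up to unitary equivalence, as it does on $\F_n\otimes E$ for some non-zero separable $E$. Its {\it multiplicity} is $\dim E$. We write $\Lat\X$ for the lattice of closed submodules of a module $\X$, and $\End\X=\fR_n\bar\otimes B(E)$ for the algebra of bounded module maps. Non-zero submodules are again $n$-modules. The multiplicity equals $\dim\X/\X^+$, so it is preserved by bounded module isomorphisms. As an ampliation of a reflexive algebra, $\fL_n$ is reflexive on every $n$-module.

If $n\ge2$, the words $z_1z_2^k$, $k\ge0$, generate a submodule of $\F_n$ of infinite multiplicity. Call a module {\it thick} if $n\ge2$ or $\dim E\ge2$. A thick module has a submodule of multiplicity two, so its lattice is not distributive. The remaining modules, $\bbC$ and $H^2$, are {\it thin}. Their lattices are distributive and have no non-trivial complemented elements.

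Let $\tau$ be a field automorphism of $\bbC$. A {\it semilinear isomorphism of type $\tau$} is an additive bijection $T$ with $T(\lambda f)=\tau(\lambda)Tf$. On infinite-dimensional spaces we always require $T$ to be bounded, so that it is linear or conjugate-linear. We say that $T$ {\it implements} a lattice isomorphism $\Phi$ if $\Phi(\M)=T\M$ for all $\M$. For an $n$-module and an $n'$-module, reflexivity then gives $T\fL_nT^{-1}=\fL_{n'}$.

\begin{lem}\label{unique}
Let $\X$ be an $n$-module with $\dim\X\ge2$. A semilinear isomorphism $S$ of $\X$ that fixes every submodule is linear, and is given by an invertible element of $\fL_n$.
\end{lem}

\Prf If $\X$ is thick, choose a submodule $\P$ of multiplicity two. The map induced by $S$ on $\P/\P^+=\bbC^2$ fixes every line, so it is a scalar and $S$ is linear. If $\X=H^2$ and $S$ were conjugate-linear, invariance of $(z-\lambda)H^2$ would give $(Sz)(\lambda)=\bar\lambda\,(S1)(\lambda)$ for $|\lambda|<1$. This is impossible since $S1\ne0$. Now apply reflexivity to $S$ and $S^{-1}$. \bx

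Write $\M\pitchfork\N$ if the subspaces $\M$ and $\N$ are at a positive angle, that is, if $\M\cap\N=0$ and $\M+\N$ is closed.

\begin{lem}\label{partner}
Let $\C$ be a submodule of multiplicity one in a thick module. There are submodules $\C'$, $\C''$ and $\D$ of multiplicity one with $\C=\C'\vee\C''$, $\C'\pitchfork\D$ and $\C''\pitchfork\D$.
\end{lem}

\Prf If $n\ge2$, identify $\C$ with $\F_n$ and let $\C'$, $\C''$ and $\D$ be the ranges of $R_1$, $R_1-\frac12$ and $R_2$. The angles are positive because $R_1^*$ vanishes on $\D$ and is bounded below on $\C'$ and on $\C''$.

For $n\le1$ take $\C'=\C''=\C$. If $n=0$, let $\D$ be any other line. If $n=1$, then $\C=H^2\theta$, where $\theta=(a,b,\dots)$ has norm one almost everywhere on the circle. Let $h$ be an outer function with $|h|=1$ where $|a|\ge2|b|$, and $|h|=3$ elsewhere. Then $|b|\le|a-hb|$, and hence $|a|\le4|a-hb|$. So the bounded map $(f_1,f_2,f_3,\dots)\mapsto(f_1-hf_2,f_3,\dots)$ is bounded below on $\C$. It vanishes on $\D=H^2\cdot(h,1,0,\dots)$. \bx

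Each vertex $x$ of a graph carries a module. Let $n_x$ be the number of {\it first-return paths} at $x$, that is, closed paths of positive length that meet $x$ only at their two ends. Let $E_x$ be spanned by the $\xi_v$ for which $v$ ends at $x$ and does not meet $x$ earlier. Cutting paths at their visits to $x$ identifies $P_x\H_G$ with the $n_x$-module $\F_{n_x}\otimes E_x$. Let $\L_x$ be its lattice. We call $x$ thick or thin according as this module is. A thin vertex has at most one loop and receives no other edges.

Let $\Omega_x$ be the set of paths that start at $x$ and do not return to it. The $L_v$, $v\in\Omega_x$, are isometric on $P_x\H_G$ and have orthogonal ranges. So the $\fL_G$-invariant subspace generated by $\K\in\L_x$ is
\begin{equation}\label{induce}
\td\K=\bigoplus_{v\in\Omega_x}L_v\K\cong\ell^2(\Omega_x)\otimes\K .
\end{equation}
We have $P_x\td\K=\K$ and $W(\td\K)=W(\K)$. Thus the $x$-cells are the $\td\K$ with $\K$ of multiplicity one, and by (\ref{induce}) Lemma~\ref{partner} holds for $x$-cells when $x$ is thick. The map $\M\mapsto P_x\M=\M\cap P_x\H_G$ takes $\Lat\fL_G$ onto $\L_x$ and preserves arbitrary joins and meets.

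\section{The Free Semigroup Case}\label{S:free}

Throughout this section $2\le n,n'\le\infty$.

\begin{thm}\label{free}
Let $\X$ be an $n$-module and $\Y$ an $n'$-module. Every order isomorphism $\Phi:\Lat\X\to\Lat\Y$ is implemented by a bounded invertible linear or conjugate-linear operator.
\end{thm}

We first show that $\Phi$ preserves the relation $\pitchfork$. For the lattice of all closed subspaces the following criterion goes back to Mackey \cite{Mac}; compare also \cite[Section 3]{Mori}. Here we may test only with submodules, and we choose them at random.

\begin{lem}\label{angle}
Submodules $\M$ and $\N$ of an $n$-module satisfy $\M\pitchfork\N$ if and only if $(\P\vee\M)\cap\N=\P$ for every submodule $\P\subseteq\N$.
\end{lem}

\Prf If $\M\pitchfork\N$, then $\P+\M$ is closed and the identity follows. Conversely, the identity says that $p(g)=\dist(g,\M)$ is a norm on $\N$ in which every submodule $\P\subseteq\N$ is closed. For $\zeta\in W(\P)$, the kernel of the functional $\langle\cdot,\zeta\rangle$ on $\P$ is a submodule, so this functional is $p$-continuous. By uniform boundedness there is a constant $C_\P$ such that
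\begin{equation}\label{top}
\|P_{W(\P)}g\|\le C_\P\,p(g)\qquad(g\in\P).
\end{equation}
Note also that $p(L_ug)\le p(g)$ for every word $u$.

Write $\N=\F_n\otimes E$, and suppose that there are unit vectors $g_k\in\N$ with $p(g_k)\to0$. We may assume that $g_k=\sum_{|v|<d_k}\xi_v\otimes g_{k,v}$ with $d_k$ finite. Choose integers $N_k$ with $\sum_kd_k2^{-N_k}\le\frac12$. Let the $u_k$ be independent, uniformly random words of length $N_k$ in $z_1$ and $z_2$. Put
\[
Z=\{u_kv:k\ge1,\ |v|<d_k\},
\]
and let $\P$ be the submodule generated by the spaces $\xi_w\otimes E$, $w\in Z$. Then $W(\P)$ is spanned by those $\xi_w\otimes E$ for which $w\in Z$ has no proper suffix in $Z$.

Fix $l$ and a word $v$ with $|v|<d_l$. Given $k$ and $j<d_k$, the probability that $u_lv$ has a proper suffix $u_kv'$ with $|v'|=j$ is at most $2^{-N_k}$. For $k\ne l$ this follows from independence. For $k=l$ we must have $v=tv'$ with $t$ non-empty, and $u_l$ must be a suffix of $u_lt$. Then $u_l$ is a suffix of a high power of $t$, which leaves one possibility for it.

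So $u_lv$ has no proper suffix in $Z$ with probability at least $\frac12$. Hence $\|P_{W(\P)}L_{u_l}g_l\|^2$ has expectation at least $\frac12$ for each $l$. But by (\ref{top}) it tends to zero for every outcome. This contradicts the bounded convergence theorem. \bx

The next lemma will turn an isomorphism of rings into an operator. Its proof uses commutant lifting as a projectivity statement, an idea familiar from the theory of Hilbert modules \cite{CC}.

\begin{lem}\label{ring}
Let $\A=\F_n\otimes\ell^2$ and let $\B$ be an $n'$-module. Suppose that $\rho:\End\A\to\End\B$ is a ring isomorphism, that $\phi:\Lat\A\to\Lat\B$ is an order isomorphism, and that
\[
\phi(\ol{\ran X})=\ol{\ran\rho(X)}\qquad(X\in\End\A).
\]
Then $\rho(X)=TXT^{-1}$ for a semilinear isomorphism $T:\A\to\B$.
\end{lem}

\Prf Write $\B=\F_{n'}\otimes E'$, $\fA=\End\A$ and $\fB=\End\B$. Both algebras have centre $\bbC$, so $\rho$ acts on scalars by a field automorphism $\tau$. This maps the spectrum of $R_1\otimes I$, which is the closed unit disc, onto a bounded set. Hence $\tau$ is the identity or conjugation. After composing with coordinatewise conjugation on $\A$ if necessary, we may assume that $\rho$ is linear.

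The algebras $\fR_n$ and $\fR_{n'}$ are semisimple \cite[Theorem 5.1]{KP}, and by cutting with matrix units so are $\fA$ and $\fB$. Thus $\rho$ is bounded, by Johnson's theorem \cite{Joh} on epimorphisms onto semisimple Banach algebras. Taking constant terms in $\fB$ gives a unital representation of $B(\ell^2)$ on $E'$, so $\dim E'=\infty$. The hypotheses are therefore symmetric in $\A$ and $\B$.

A bounded representation of a properly infinite von Neumann algebra is completely bounded \cite{Haa}. This applies to the restriction of $\rho$ to $I\otimes B(\ell^2)$. If $V_1,\dots,V_k$ are isometries in this algebra with orthogonal ranges, then for $X_{ij}\in\fA$,
\[
[\rho(X_{ij})]=\operatorname{col}(\rho(V_i^*))\;\rho\Big(\sum_{i,j}V_iX_{ij}V_j^*\Big)\;\operatorname{row}(\rho(V_j)).
\]
So $\rho$ is completely bounded. By Paulsen's theorem \cite{Pau}, it is completely contractive for an equivalent inner product on $\B$, which we use in the next two paragraphs.

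Now $\rho$ is a $*$-representation on $I\otimes B(\ell^2)$. Since $\phi$ preserves joins, the images of the diagonal matrix units sum to $I$. Hence $\B=\B_1\otimes\ell^2$ and $\rho([X_{ij}])=[\rho_1(X_{ij})]$, where $\rho_1$ is a unital completely contractive representation of $\fR_n$ on $\B_1$. Put $Y_w=\rho_1(R_w)$ and $Y_i=\rho_1(R_i)$, so that $\sum_iY_iY_i^*\le I$. Let $F_k$ be the finite set of words of length less than $k$ in the letters $z_i$, $i\le k$, and put
\[
\J_k=\bigvee_{w\notin F_k}\ran R_w,\qquad \J_k'=\bigvee_{w\notin F_k}\ran Y_w .
\]
The $\J_k$ decrease to zero and $\phi(\J_k\otimes\ell^2)=\J_k'\otimes\ell^2$, so the $\J_k'$ decrease to zero. The positive contractions $\sum_{|w|=k}Y_wY_w^*$ have range in $\J'_k$, and so tend strongly to zero. With $\Delta=(I-\sum_iY_iY_i^*)^{1/2}$, telescoping gives $\sum_wY_w\Delta^2Y_w^*=I$. Therefore
\[
\Pi_1:\F_n\otimes\B_1\to\B_1,\qquad \Pi_1(\xi_w\otimes b)=Y_w\Delta b,
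\]
is a coisometry with $\Pi_1(R_w\otimes I)=Y_w\Pi_1$. It is the adjoint of Popescu's Poisson kernel \cite{Pop2}.

Each $X\in\fR_n$ is a linear combination of the $R_w$, $w\in F_k$, plus an operator $X'$ with range in $\J_k$. Both $\rho_1(X')$ and $\Pi_1(X'\otimes I)$ have range in $\J_k'$. So $\rho_1(X)\Pi_1-\Pi_1(X\otimes I)$ has range in every $\J_k'$, and is zero. Thus, with $\fA$ acting on $\B$ through $\rho$, the operator $\Pi=\Pi_1\otimes I$ is a bounded surjective $\fA$-map from $\A^{(\infty)}$ to $\B$.

By symmetry there is a bounded surjective $\fA$-map $\Pi':\B^{(\infty)}\to\A$. The composite $\Pi'\Pi^{(\infty)}$ has the form $\Lambda\otimes I_{\ell^2}$, where $\Lambda:\F_n^{(\infty)}\to\F_n$ is surjective and intertwines the $R_i$. The inverse of $\Lambda|_{(\ker\Lambda)^\perp}$ intertwines the $R_i$ with the compressions of the $R_i^{(\infty)}$ to the coinvariant subspace $(\ker\Lambda)^\perp$. By Popescu's commutant lifting theorem \cite{Pop1}, which allows $n=\infty$, it lifts to a bounded intertwiner $\Sigma:\F_n\to\F_n^{(\infty)}$, and then $\Lambda\Sigma=I$. So $\Pi^{(\infty)}(\Sigma\otimes I)$ is a right inverse of $\Pi'$. It is an $\fA$-isomorphism of $\A$ onto a closed $\fB$-invariant subspace of $\B^{(\infty)}$.

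Such a subspace has the form $\K\otimes E'$, where $\K\subseteq\F_{n'}^{(\infty)}$ is $\fR_{n'}$-invariant. By the Beurling theorem it is $\fB$-isomorphic to $\B^{(m)}$ for some $1\le m\le\infty$. The commutant $\fA'=\fL_n\otimes I$ has no non-trivial idempotents, so $m=1$. \bx

We now apply von Neumann's coordinatization formulae \cite[Part II, Chapter IV]{vN}.

\begin{lem}\label{frame}
In Theorem~\ref{free}, suppose that $\X$ is a topological direct sum of submodules $\X_1,\X_2,\X_3$ of infinite multiplicity. Then there is a semilinear isomorphism $T:\X\to\Y$ that carries $\Lat\X$ onto $\Lat\Y$ and satisfies $T\M=\Phi(\M)$ whenever $\M$ lies in some $\X_i+\X_j$.
\end{lem}

\Prf Identify each $\X_i$ with $\A=\F_n\otimes\ell^2$. By Lemma~\ref{angle}, $\Y$ is the topological direct sum of the $\Y_i=\Phi(\X_i)$. For $i\ne j$ and a bounded module map $X:\X_i\to\X_j$, put $\Gamma_{ji}(X)=\{f-Xf:f\in\X_i\}$. These graphs are exactly the submodules $\Gamma$ with $\Gamma\pitchfork\X_j$ and $\Gamma\vee\X_j=\X_i\vee\X_j$. Hence
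\[
\Phi(\Gamma_{ji}(X))=\Gamma_{ji}(\rho_{ji}(X))
\]
defines a bijection $\rho_{ji}$ onto the bounded module maps from $\Y_i$ to $\Y_j$. Since $\Gamma_{ji}(I)=\Gamma_{ij}(I)$, the maps $\rho_{ji}(I)$ and $\rho_{ij}(I)$ are mutually inverse. Use $\rho_{21}(I)$ and $\rho_{31}(I)$ to identify $\Y_2$ and $\Y_3$ with $\B=\Y_1$.

For distinct $i,j,k$ we have
\[
\Gamma_{ki}(YX)=(\Gamma_{ji}(X)\vee\Gamma_{kj}(Y))\cap(\X_i\vee\X_k),
\]
and likewise in $\Y$. So $\rho_{ki}(YX)=\rho_{kj}(Y)\rho_{ji}(X)$. It follows that every $\rho_{ji}(I)$ is $I$, and then that all the $\rho_{ji}$ equal one multiplicative bijection $\rho$. Next put
\[
\Gamma(X,Y)=(\Gamma_{21}(X)\vee\X_3)\cap(\Gamma_{31}(Y)\vee\X_2)=\{(f,-Xf,-Yf):f\in\A\}.
\]
The identity
\[
\Gamma_{21}(X+Y)=(\Gamma(X,I)\vee\Gamma_{23}(Y))\cap(\X_1\vee\X_2)
\]
shows that $\rho$ is additive. In all the formulae so far, the joins are algebraic sums. Finally,
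\[
\ol{\{(0,Xf,Yf):f\in\A\}}=(\Gamma(X,Y)\vee\X_1)\cap(\X_2\vee\X_3).
\]
So $\Phi$ maps this subspace to the closure of $\{(0,\rho(X)g,\rho(Y)g):g\in\B\}$. Every submodule of $\X_2+\X_3$ has this form, since $\A$ has infinite multiplicity. The same holds for the other pairs of indices.

Taking $Y=0$, we see that Lemma~\ref{ring} applies and gives $T_0:\A\to\B$ implementing $\rho$. Passing to commutants, $T_0\fL_nT_0^{-1}=\fL_{n'}$. Thus $T=T_0^{(3)}$ has the required properties. \bx

\begin{lem}\label{infinite}
Theorem~\ref{free} holds if $\X$ has infinite multiplicity.
\end{lem}

\Prf Write $\X=\F_n^{(\infty)}$, divide the coordinates into three infinite sets, and let $T$ be given by Lemma~\ref{frame}. We show that the lattice automorphism $\Psi=T^{-1}\Phi$ is the identity. If $\pi$ is the projection onto two coordinates, then $\Psi$ fixes $\ran\pi$ and $\ker\pi$. Since $\ol{\pi\M}=(\M\vee\ker\pi)\cap\ran\pi$, and $\Psi$ fixes all submodules of $\ran\pi$, we have
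\begin{equation}\label{two}
\ol{\pi\Psi(\M)}=\ol{\pi\M}\qquad(\M\in\Lat\X).
\end{equation}

Let $\C$ be a submodule of multiplicity one with $\C\pitchfork\D$ for some non-zero submodule $\D$. We claim that $\Psi(\C)\subseteq\C$. By Lemma~\ref{partner} every submodule $\M$ is a join of such submodules, so the claim gives $\Psi(\M)\subseteq\M$. The same argument applies to $\Psi^{-1}$, and the lemma follows.

Choose orthogonal submodules $\D_1,\D_2,\D_3$ of $\D$ of infinite multiplicity. Lemma~\ref{frame}, applied to the summands $\C+\D_1$, $\D_2$ and $\D_3$, gives a semilinear isomorphism $S:\C\to\Psi(\C)$ that implements $\Psi$ on $\Lat\C$. Let $\zeta$ be a unit vector in $W(\C)$. Then $S\zeta$ generates $\Psi(\C)$, so it is enough to prove that $S\zeta\in\C$. Fix a coordinate $j$ with $\zeta_j\ne0$.

Let $p$ be a non-zero polynomial and put $f=p\zeta$. For any other coordinate $j'$, (\ref{two}) gives polynomials $q_k$ with $q_kf_j\to(Sf)_j$ and $q_kf_{j'}\to(Sf)_{j'}$. Let $t$ be a shortest word with $f_j(t)\neq0$. The coefficient of $vt$ in $q_kf_j$ is $q_k(v)f_j(t)$ plus a fixed combination of the coefficients of $q_k$ at proper prefixes of $v$. By induction on $|v|$, the $q_k$ converge coefficientwise to a formal series $a_p$. The equation $(Sf)_j=a_pf_j$ shows that $a_p$ does not depend on $j'$. Thus
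\[
S(p\zeta)=a_p\,p\,\zeta .
\]

If the words $u$ and $v$ end in different letters, then $a_{u+v}(u+v)=a_uu+a_vv$ forces $a_u=a_{u+v}=a_v$. So $a_u$ is the same series $a$ for all non-empty words $u$. Moreover, $SL_1S^{-1}$ is left multiplication by a non-zero series $b$. Applying this to $S\zeta$ and to $S(z_1\zeta)$ gives $ba_1=az_1=ba$. Hence $a_1=a$ as well, and $S\zeta=a\zeta$.

Finally, let $t$ be a shortest word with $\zeta_j(t)\ne0$ and let $u=z_1z_2^d$. Two occurrences of $u$ in a word cannot overlap. So for $|v|\le d$, the coefficient of $vut$ in $au\zeta_j$ is exactly $a(v)\zeta_j(t)$. Therefore
\[
|\zeta_j(t)|^2\sum_{|v|\le d}|a(v)|^2\le\|S(u\zeta)\|^2\le\|S\|^2
\]
for all $d$. Thus $a$ is square summable, and $S\zeta=\sum_va(v)L_v\zeta$ lies in $\C$. \bx

\Prfof{free} Let $\U$ and $\V$ be the submodules generated by $(L_1-\lambda)\X$ for $\lambda=0$ and $\lambda=\frac12$ respectively. Both have infinite multiplicity. Indeed, let $\M$ be either one and put $\K=\X\ominus\M$. Then $\K$ is infinite-dimensional, as it contains the vectors $(I-\lambda L_1-\mu L_2)^{-1}\zeta$ for $\zeta\in W(\X)$ and $|\mu|<\frac12$. On $\K$ we have $L_1^*=\lambda$, so $L_1\K\cap\K=0$. Since $L_1\K\subseteq\X\ominus\M^+=W(\M)\oplus\K$, it follows that $\dim W(\M)=\infty$.

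By Lemma~\ref{infinite}, $\Phi$ is implemented on $\U$ and on $\V$ by semilinear isomorphisms $T_\U$ and $T_\V$. The submodule $\U\cap\V$ contains $L_1(L_1-\frac12)\X$, so it is non-zero. By Lemma~\ref{unique}, $T_\V^{-1}T_\U$ acts on it as an invertible element $A$ of $\fL_n$. Replace $T_\V$ by $T_\V A$. The two operators now have the same type and agree on $\U\cap\V$.

The identity $f=2L_1f-2(L_1-\frac12)f$ shows that
\begin{equation}\label{split}
\M=(\M\cap\U)+(\M\cap\V)\qquad(\M\in\Lat\X).
\end{equation}
In particular $\X=\U+\V$, so $T_\U$ and $T_\V$ have a common extension $T$. It is bounded by the open mapping theorem. It is injective because $\Phi(\U)\cap\Phi(\V)=T(\U\cap\V)$.

The elements $T_\U L_1T_\U^{-1}$ and $T_\V L_1T_\V^{-1}$ of $\fL_{n'}$ agree on a non-zero submodule, so they are the same element $B$, and $TL_1=BT$. Since $T$ has dense range, $B\Y\subseteq\Phi(\U)$ and $(B-\frac12)\Y\subseteq\Phi(\V)$. Hence $\Y=\Phi(\U)+\Phi(\V)$, and $T$ is invertible. By (\ref{split}), $T\M=\Phi(\M)$ for all $\M$. \bx

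\section{Congruences and Vertices}\label{S:vertices}

We return to arbitrary graphs, and show that a lattice isomorphism acts one vertex at a time. Primes refer to the graph $G'$.

\begin{thm}\label{vertex}
Let $\Phi:\Lat\fL_G\to\Lat\fL_{G'}$ be an order isomorphism. There are a bijection $\sigma$ between the vertex sets and order isomorphisms $\Phi_x:\L_x\to\L'_{\sigma x}$ such that
\[
P_{\sigma x}\Phi(\M)=\Phi_x(P_x\M)\qquad(\M\in\Lat\fL_G).
\]
\end{thm}

A {\it complete congruence} is an equivalence relation compatible with arbitrary joins and meets. Let $\Theta_x$ be the complete congruence on $\Lat\fL_G$ defined by $P_x\M=P_x\N$. Its quotient is $\L_x$.

\begin{lem}\label{congruence}
Let $x$ be a thick vertex, and let $\Theta$ be a complete congruence that is not contained in $\Theta_x$. If $\M$ is the least element of its $\Theta$-class, then $\mu_x(\M)=0$.
\end{lem}

\Prf Write $\equiv$ for $\Theta$, and let $t(\M)$ be the least element of the class of $\M$. Call $\M$ {\it reduced} if $t(\M)=\M$. An orthogonal summand in $\Lat\fL_G$ of a reduced subspace is reduced. So a reduced subspace with $\mu_x>0$ contains a reduced $x$-cell, and it suffices to show that no $x$-cell is reduced.

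If $\C$ is reduced and $\C\subseteq\M\equiv\N$, then $\C\equiv\C\cap\N$, so $\C\subseteq\N$. If all $x$-cells were reduced, then $\M\equiv\N$ would give $\td{P_x\M}\subseteq\N$, and $\Theta$ would lie in $\Theta_x$. Say that two $x$-cells are {\it alike} if both or neither are reduced. It remains to prove that any two are alike.

First, $x$-cells $\C\pitchfork\D$ are alike. Indeed, let $U:\C\to\D$ be a unitary intertwiner and let $\Gamma=\{f-Uf:f\in\C\}$. Then $(\N\vee\Gamma)\cap\D=U\N$ for all invariant $\N\subseteq\C$. So $\N\equiv\C$ implies $U\N\equiv\D$, and the situation is symmetric.

Next let $\C$ be any $x$-cell, and take $\C'$, $\C''$ and $\D$ from Lemma~\ref{partner}. If $\D$ is reduced, so are $\C'$ and $\C''$. Both then lie in $t(\C)$, so $\C$ is reduced. If $\D$ is not reduced, then no $x$-cell inside $\C'$ is reduced. Hence $W(t(\C'))\subseteq(I-P_x)\C\subseteq\C^+$, and so $t(\C')\subseteq\C^+$. The same holds for $\C''$, and $\C\equiv t(\C')\vee t(\C'')$. Thus $\C$ and $\D$ are alike, and
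\begin{equation}\label{dichotomy}
\C\text{ is not reduced}\quad\Longleftrightarrow\quad\C\equiv\C^+ .
\end{equation}

Let $\zeta$ span $W(\C)$, and let $w$ be a shortest path with $\langle\zeta,\xi_w\rangle\ne0$. Let $\P$ be the span of the $\xi_v$ with $|v|\ge|w|$, and put $\P_0=\P\ominus\bbC\xi_w$. Both are invariant, $\C\vee\P_0=\P$ and $\C\cap\P_0=\C^+$. So $\C\equiv\C^+$ if and only if $\P\equiv\P_0$. This applies equally to $\C_w$, so $\C$ and $\C_w$ are alike by (\ref{dichotomy}).

Finally we compare the cells $\C_w$ with $r(w)=x$. If $\dim E_x\ge2$, basis vectors in different coordinate copies of $\F_{n_x}$ generate orthogonal cells, so all the $\C_w$ are alike. Otherwise $P_x\H_G=\F_n$ with $n\ge2$. Words that end in different letters generate orthogonal cells, so the $\C_w$ with $|w|\ge1$ are alike. For the remaining cell $\C_x$, the cell $\D$ constructed in Lemma~\ref{partner} is $\C_{z_2}$, so these two are alike as well. \bx

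\Prfof{vertex} Let $\Z$ be the sum of the spaces $P_x\H_G$ over the thick vertices. Thin vertices receive no edges from other vertices. So $\Z$ is invariant, and
\[
[\Z,\H_G]\cong\prod_{x\text{ thin}}\L_x
\]
is distributive. Suppose that a complete congruence lies in no $\Theta_x$ with $x$ thick. By Lemma~\ref{congruence}, the least element of the class of $\Z$ has $\mu_x=0$ for every $x$, so it is zero. The quotient lattice is then an image of $[\Z,\H_G]$, and is distributive.

On the other hand, $\L_x$ is not distributive when $x$ is thick. The $\Theta_x$ are pairwise incomparable, as the pairs $(\H_G,\H_G\ominus\bbC\xi_x)$ show. Hence the $\Theta_x$ with $x$ thick are exactly the maximal elements among the complete congruences with non-distributive quotient.

This description uses only the order. So does the description of $\Z$ as the least element that is congruent to $\H_G$ for all of these congruences. The atoms of the Boolean algebra of complemented elements of $[\Z,\H_G]$ are the spaces $\Z_x=\Z\oplus P_x\H_G$ with $x$ thin. For such $x$, the congruence $\Theta_x$ is the kernel of $\M\mapsto(\M\vee\Z)\cap\Z_x$. Therefore $\Phi$ carries the whole family $\{\Theta_x\}$ onto the corresponding family for $G'$. This defines $\sigma$, and the $\Phi_x$ are the induced maps on the quotients. \bx

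\section{Classification}\label{S:class}

\begin{thm}\label{class}
For countable directed graphs $G$ and $G'$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $G\cong G'$.
\item[$(ii)$] $\Lat\fL_G$ and $\Lat\fL_{G'}$ are isomorphic as ordered sets.
\item[$(iii)$] The weak-$*$ closed right ideals of $\fL_G$ and of $\fL_{G'}$ form isomorphic ordered sets.
\end{itemize}
Moreover, for every order isomorphism in $(ii)$, the map $\sigma$ of Theorem~\ref{vertex} is the vertex map of a graph isomorphism.
\end{thm}

In the next two lemmas, $\Phi$, $\sigma$ and $\Phi_x$ are as in Theorem~\ref{vertex}. A {\it hyperplane of $\M$ at $y$} is an invariant subspace $\M\ominus\bbC\nu$ with $0\ne\nu\in P_y\M$. Every invariant subspace of codimension one in $\M$ is of this form for a unique $y$.

\begin{lem}\label{hyper}
$\Phi$ maps the hyperplanes of $\M$ at $y$ onto the hyperplanes of $\Phi(\M)$ at $\sigma y$.
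\end{lem}

\Prf By Theorem~\ref{vertex} and symmetry, it suffices to show that $\Phi_y$ preserves inclusions $\N\subseteq\K$ of codimension one. Now $n_y=0$ exactly when $\L_y$ has an atom, and $n_y\le1$ exactly when some non-zero submodule has a distributive lattice. So $n_y$ and $n'_{\sigma y}$ are both $0$, both $1$, or both at least $2$. In the first case, codimension one is the covering relation. In the third, Theorem~\ref{free} applies.

In the second case, choose a submodule $\C\subseteq\K$ of multiplicity one with $\C\not\subseteq\N$. The lattice of $\Phi_y(\C)$ is distributive, so this module is a copy of $H^2$. Its maximal submodule $\Phi_y(\C)\cap\Phi_y(\N)$ has codimension one, because an inner function without proper non-constant divisors is a single Blaschke factor. Hence $\Phi_y(\N)$ has codimension one in $\Phi_y(\N)+\Phi_y(\C)$. This sum is therefore closed, and equals $\Phi_y(\K)$. \bx

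\begin{lem}\label{mult}
$\mu_{\sigma y}(\Phi(\M))=\mu_y(\M)$ for all $\M$ and $y$.
\end{lem}

\Prf On the quotient of $\M$ by a hyperplane at $y$, the algebra acts by a character $\chi$ with $\chi(P_y)=1$. Consider the eigenspace
\[
\E_\chi=\{\nu\in\M:\langle Af,\nu\rangle=\chi(A)\langle f,\nu\rangle\text{ for }A\in\fL_G,\ f\in\M\}.
\]
Expanding in $\M=\bigoplus_wL_wW(\M)$, as in \cite[Theorem 7.3]{KP}, we find that its elements are the vectors $\sum_w\ol{\chi(L_w)}L_w\zeta$ with $\zeta\in P_yW(\M)$. The series converges for one non-zero $\zeta$, and hence for all. Thus $\dim\E_\chi=\mu_y(\M)$.

Two distinct hyperplanes have the same character exactly when a third hyperplane contains their intersection. By Lemma~\ref{hyper}, $\Phi$ therefore preserves the partition of the hyperplanes by characters. The intersection of the class of $\chi$ is $\M\ominus\E_\chi$. The interval $[\M\ominus\E_\chi,\M]$ is the lattice of all closed subspaces of $\E_\chi$, and its height is $\mu_y(\M)$. This proves the lemma when $\M$ has a hyperplane at $y$. If it has none, then both multiplicities are zero. \bx

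\Prfof{class} Clearly $(i)$ implies the other two conditions. Assume $(ii)$. If $\M=\H_G\ominus\bbC\nu$ is any hyperplane of $\H_G$ at $x$, then
\[
W(\M)\oplus\bbC\nu=\H_G\ominus\M^+=\bigoplus_{y}\bbC\xi_y\oplus\bigoplus_{s(e)=x}\bbC L_e\nu .
\]
Applying $P_y$ gives
\[
\mu_y(\M)+\delta_{xy}=1+a_{yx}.
\]
Use this formula for $\M=\H_G\ominus\bbC\xi_x$, and for $\Phi(\M)$, which is a hyperplane of $\H_{G'}$ at $\sigma x$. Lemma~\ref{mult} yields $a'_{\sigma y,\sigma x}=a_{yx}$ for all $x$ and $y$, whether these numbers are finite or infinite. This proves $(i)$ and the last assertion.

For $(iii)\Rightarrow(i)$ it now suffices to identify the weak-$*$ closed right ideals with $\Lat\fR_G\cong\Lat\fL_{G^t}$. This identification is due to Davidson and Pitts \cite{DP} for $\fL_n$, and to Jury and Kribs \cite{JK} for graphs without sinks. We recall the argument to show that sinks do no harm. Consider the order-preserving maps
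\[
\I\mapsto\ol{\I\H_G},\qquad \M\mapsto\{A\in\fL_G:\ran A\subseteq\M\}.
\]
By the Beurling theorem, every $\M\in\Lat\fR_G$ is spanned by ranges of elements of $\fL_G$. So the maps are mutually inverse provided that $\ran A\subseteq\ol{\I\H_G}$ implies $A\in\I$.

Let $\varphi(B)=\langle B^{(\infty)}f,g\rangle$ be a weak-$*$ continuous functional that annihilates $\I$. The invariant subspace generated by $f$ has $\mu_x\le1$ for all $x$. It is therefore a copy of $Q\H_G$, where $Q$ is a sum of some of the reducing projections $Q_x$. So we may assume that $f,g\in Q\H_G$ and that $f$ is cyclic for this space. Then $g$ is orthogonal to $\I Q\H_G$, and hence to $\I\H_G$. Thus $\varphi(A)=0$, and $A\in\I$ by the Hahn--Banach theorem. \bx

Katsoulis and Kribs \cite[Sections 2 and 3]{KK} asked whether the graph is an invariant for algebraic isomorphisms, both of $\fL_G$ and of its norm-closed counterpart. In general it is not.

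\begin{eg}\label{counter}
Let $G$ have three vertices $x,y,z$, infinitely many edges from $x$ to $y$, and infinitely many from $y$ to $z$. Let $G'$ have in addition one edge from $x$ to $z$. For both graphs, the corners $P_y\fL P_x$ and $P_z\fL P_y$ are copies of $\ell^2$. The corner $P_z\fL P_x$ is the Hilbert tensor product $K=\ell^2\otimes\ell^2$ for $G$, and is $K\oplus\bbC$ for $G'$. Products of off-diagonal elements span only the algebraic tensor product $K_0$, which has infinite codimension in $K$. So there is a linear bijection $K\to K\oplus\bbC$ that is the identity on $K_0$. Extended by the identity on the other corners, it is an algebra isomorphism $\fL_G\to\fL_{G'}$. By Theorem~\ref{class}, these isomorphic algebras have non-isomorphic lattices.

Here the norm-closed and weakly closed algebras coincide. So the last corollary in Section 2 of the arXiv version of \cite{KK}, on graphs without loop edges, needs an additional hypothesis.
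\end{eg}

\section{Spatial Implementation}\label{S:spatial}

An isolated vertex only contributes a two-element factor to the lattice, and we exclude such vertices to simplify the statement. Let $G^\circ$ be obtained from $G$ by deleting the sources and the edges they emit. Connectedness refers to the underlying undirected graph.

\begin{thm}\label{spatial}
Let $G$ be a countable directed graph without isolated vertices. Every order isomorphism from $\Lat\fL_G$ onto a lattice $\Lat\fL_{G'}$ is implemented by a bounded invertible linear or conjugate-linear operator if and only if
\begin{itemize}
\item[$(a)$] $G$ has infinitely many paths;
\item[$(b)$] every cycle has an exit;
\item[$(c)$] there is a finite set $F$ of vertices such that every vertex has a path into $F$; and
\item[$(d)$] $G^\circ$ is connected.
\end{itemize}
\end{thm}

The following cancellation lemma lets implementing operators travel backwards along paths with no increase in norm.

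\begin{lem}\label{cancel}
Let $\X=\F_n\otimes E$ and $\Y=\F_{n'}\otimes E'$ be modules with $0\le n,n'\le\infty$, and let $\phi:\Lat\X\to\Lat\Y$ be a bijection. Let $D$ and $D'$ be non-zero separable Hilbert spaces. Suppose that a semilinear isomorphism $S:D\otimes\X\to D'\otimes\Y$ satisfies $S(D\otimes\K)=D'\otimes\phi(\K)$ for all $\K$. Then $\phi$ is implemented by a semilinear isomorphism $T$ of the same type. If $S$ is linear or conjugate-linear, we can arrange that $\|T\|\le\|S\|$ and $\|T^{-1}\|\le\|S^{-1}\|$.
\end{lem}

\Prf By composing with the coordinatewise action of a field automorphism, we may assume that $S$ is linear. Reflexivity, applied to matrix entries, shows that the operators leaving every $D\otimes\K$ invariant form the algebra $(B(D)\bar\otimes\fL_n)\otimes I_E$. So $S$ conjugates this algebra onto $(B(D')\bar\otimes\fL_{n'})\otimes I_{E'}$.

Fix a unit vector $d\in D$. The projection onto $d\otimes\X$ is conjugated to an idempotent $q\otimes I_{E'}$. The range of $q$ is $\fR_{n'}$-invariant. The commutant of $\fR_{n'}$ on this range is isomorphic to $q(B(D')\bar\otimes\fL_{n'})q\cong\fL_n$, which has no non-trivial idempotents. By the Beurling theorem, $\ran q$ is therefore the range of an isometry $V:\F_{n'}\to D'\otimes\F_{n'}$ that intertwines the $R_i$. Define $T$ by
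\[
S(d\otimes f)=(V\otimes I_{E'})Tf\qquad(f\in\X).
\]
Then $T$ is invertible and satisfies the norm estimates. Both $V$ and its left inverse $V^*q$ intertwine the $R_i$, so their entries lie in $\fL_{n'}$. Hence $Tf\in\phi(\K)$ if and only if $S(d\otimes f)\in D'\otimes\phi(\K)$, that is, if and only if $f\in\K$. \bx

\Prfof{spatial} Assume $(a)$--$(d)$, and let $\Phi$ be an order isomorphism. By Theorem~\ref{class} we may relabel so that $G'=G$ and $\sigma$ is the identity.

Choose $F$ minimal and let $y\in F$. Every vertex that can be reached from $y$ has a path back to $y$. If $y$ emits an edge, then it lies on a cycle, and an exit from this cycle gives a second first-return path. So $n_y\ge2$, and Theorem~\ref{free} applies to $\Phi_y$. If $y$ emits no edge, then $\L_y$ consists of all closed subspaces of $P_y\H_G$. This space is not one-dimensional, since $y$ is not isolated. If it were two-dimensional, then $y$ would receive just one edge, from a source. By $(d)$ that edge would be all of $G$, contrary to $(a)$. So the fundamental theorem of projective geometry applies in finite dimensions, and the theorem of Fillmore and Longstaff \cite{FL} applies in infinite dimensions. In every case, $\Phi_y$ is implemented by a semilinear isomorphism.

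Now let $y$ be any vertex at which $\Phi_y$ is implemented by some $T_y$, and suppose that $x\ne y$ has a path to $y$. Put $D=\ell^2(\{v\in\Omega_x:r(v)=y\})$, which is non-zero. By (\ref{induce}), $P_y\td\K=D\otimes\K$ for $\K\in\L_x$. Since $\td\K$ is the least element of its $\Theta_x$-class, $\Phi(\td\K)=\td{\Phi_x(\K)}$. Hence
\[
T_y(D\otimes\K)=D\otimes\Phi_x(\K).
\]
By Lemma~\ref{cancel}, $\Phi_x$ is implemented by a semilinear isomorphism of the same type as $T_y$.

Thus every $\Phi_x$ is implemented. If $x$ is not a source, then $\dim P_x\H_G\ge2$, and the type at $x$ is unique by Lemma~\ref{unique}. By the last paragraph it is the same at both ends of each edge of $G^\circ$, so it is constant by $(d)$. By $(a)$ and $(c)$, $P_y\H_G$ is infinite-dimensional for some $y\in F$. The common type is therefore the identity or conjugation. Fix $T_y$ for $y\in F$, and obtain every other $T_x$ from one of these by Lemma~\ref{cancel}. The $T_x$ and their inverses are uniformly bounded, and $\bigoplus_xT_x$ implements $\Phi$.

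For the converse we construct a lattice automorphism that is not implemented whenever one of the conditions fails.

{\it Suppose that $(b)$ fails.} Let $c$ be a cycle without an exit, based at $x$. If $x$ is thin, then $c$ is a loop that forms a component of $G$, and $\Lat H^2$ is a direct factor of the lattice. On this factor, interchange the orders of vanishing of each inner function at $0$ and at $\frac12$. Suppose that $T$, of type $\tau$, implements this automorphism. It conjugates the shift to multiplication by some $b\in H^\infty$, and $(b-\tau(\lambda))H^2=(z-\lambda)H^2$ for all $\lambda$ in the disc other than $0$ and $\frac12$. So $b(\lambda)=\tau(\lambda)$ at these points, which forces $b=z$. Then $T$ fixes $zH^2$, a contradiction.

If $x$ is thick, put $X=I-R_c\in\fR_G$ and $h=1-z$. For $y$ not on $c$, $X$ is the identity on $P_y\H_G$. For $y$ on $c$, it acts on $P_y\H_G=H^2\otimes E_y$ as $\operatorname{diag}(h,1,1,\dots)$. On this space $X'=\operatorname{diag}(1,h,h,\dots)$ satisfies $XX'=X'X=hI$. Since $h$ is outer, $f$ and $hf$ always generate the same submodule. It follows, one vertex at a time, that
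\[
\M\mapsto\ol{X\M}\qquad\text{and}\qquad\M\mapsto\{f:Xf\in\M\}
\]
are mutually inverse automorphisms of $\Lat\fL_G$. The $x$-cells generated by $(1,1,0,\dots)$ and $(0,1,0,\dots)$ are at a positive angle. Their images under the first map are generated by $(h,1,0,\dots)$ and $(0,1,0,\dots)$, and are not at a positive angle. So no bounded invertible operator implements this map.

{\it Suppose that $(b)$ holds and that $(a)$ or $(d)$ fails.} Every component of $G^\circ$ contains a thick vertex, since a thin vertex of $G^\circ$ has a loop, and an exit from that loop ends at a thick vertex. At a thick vertex $y$ there are orthogonal $y$-cells $\C_v$ and $\C_w$. Put $\P=\C_v\oplus\C_w$. If a lattice automorphism acts on the subspaces of $\P/\P^+=\bbC^2$ by applying $\tau$ to coordinates, then any semilinear isomorphism that implements it has type $\tau$.

If $(a)$ fails, then $\H_G$ is finite-dimensional, and we apply a discontinuous field automorphism to all coordinates. If $(d)$ fails, we conjugate the coordinates in $P_y\H_G$ for $y$ in one component of $G^\circ$, and leave the others alone. This preserves invariance, because the only edges joining that component to the rest of $G$ start at sources $x$, where $P_x\M$ is $0$ or $\bbC\xi_x$. By the preceding paragraph, neither automorphism is implemented by a linear or conjugate-linear operator.

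{\it Suppose that $(d)$ holds and $(c)$ fails.} Then $G$ is connected. Enumerate the vertices, and let $V_k$ be the set of those that have a path to one of the first $k$. Put $\gamma_x=k!$, where $k$ is least with $x\in V_k$. The diagonal map $\xi_w\mapsto\gamma_{s(w)}\xi_w$ is bounded and invertible on each $P_y\H_G$, and it commutes with the $L_e$. So it defines, one vertex at a time, an automorphism $\Phi$ of $\Lat\fL_G$.

Each $V_k$ is a proper subset of the vertices that receives no edges from outside. So there is an edge $e$ from some $x\in V_k$ to some $y\notin V_k$. Every unit vector in the cell generated by $\xi_y+\xi_e$ is at distance $1/\sqrt2$ from $\C_y$. But $\Phi$ fixes $\C_y$, and maps the former cell to one that contains $\xi_y+(\gamma_x/\gamma_y)\xi_e$, where $\gamma_x/\gamma_y\le1/(k+1)$. As $k$ is arbitrary, no bounded invertible operator implements $\Phi$. \bx

Recall that a graph is {\it transitive} if there is a path from each vertex to every other. A transitive graph with at least one edge satisfies $(a)$--$(d)$ unless it is a single cycle. Together with reflexivity, this gives the following.

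\begin{cor}
Let $G$ be a finite or infinite transitive graph that is not a cycle. Then every order isomorphism $\Lat\fL_G\to\Lat\fL_{G'}$ is implemented by a bounded invertible linear or conjugate-linear operator $T$, and $T\fL_GT^{-1}=\fL_{G'}$.
\end{cor}

\begin{rem}
For $2\le n<\infty$ the answer can be made explicit. Shamovich \cite{Sha}, completing work of Davidson and Pitts \cite{DP}, recently showed that every automorphism of $\fL_n$ is the product of an inner automorphism and one implemented by the unitary $U_\psi$ associated with a conformal automorphism $\psi$ of the unit ball of $\bbC^n$. Invertible elements of $\fL_n$ fix every invariant subspace. So by Theorem~\ref{free}, the automorphisms of $\Lat\fL_n$ are exactly the maps $\M\mapsto U_\psi X\M$, with $X$ invertible in $\fR_n$, and their composites with coordinatewise conjugation. The result of \cite{Sha} is not used elsewhere in this paper.
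\end{rem}

\end{document}
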